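\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Balanced Hyperplanes and Kupitz's Problem in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f_d(k)$ be the largest size of a $d$-dimensional point set that spans no hyperplane with at least $k$ points strictly on each side. The problem of finding $f_d(k)$ is due to Kupitz, and for odd $d$ the answer is $(d+1)k$. We prove that for every even $d$ and all $k \geq k_0(d)$,
$$f_d(k)=(d-2)k+f_2(k)=dk+O(\log\log k).$$
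The main step shows that if a hyperplane spanned by $n$ points in $\R^d$ misses $m$ of them, then some spanned hyperplane has at least $m/2-o(n)$ points on each side. In particular, there is always a spanned hyperplane whose two sides differ by $o(n)$ points.
\end{abstract}

\section{Introduction}

Any $2k+2$ points in general position in the plane span a line with $k$ of the points on each side. If collinear triples are allowed, then a rotating line may pass many points at once, and it is much less clear how many points are needed to force such a line. This question was raised by Kupitz \cite{Ku79}, who later studied it in higher dimensions \cite{Ku93}.

Let $P$ be a finite $d$-dimensional set in $\R^d$. A hyperplane is \emph{spanned} if it is the affine hull of a subset of $P$. A spanned hyperplane is \emph{$k$-splitting} if each of the two open half-spaces it bounds contains at least $k$ points of $P$. Kupitz's problem is to find the maximum size $f_d(k)$ of a $d$-dimensional set that has no $k$-splitting hyperplane.

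It is clear that $f_1(k)=2k$, and $2k$ collinear points together with one point off their line show that $f_2(k) \geq 2k+1$. Kupitz proved that $f_2(k) \leq 3k$. This was improved to $2k+O(\sqrt{k})$ by Alon, to $2k+O(\log k)$ by Perles, and finally to
\begin{equation}\label{e:planar}
f_2(k) \leq 2k+O(\log\log k)
\end{equation}
by Pinchasi \cite{Pi}, whose paper also describes the earlier results.

Examples in higher dimensions can be assembled from those in lower ones. We say that $P$ is the \emph{join} of nonempty sets $A_1,\ldots,A_s$ if it is their union and $\dim P+1=\sum_i (\dim A_i+1)$. A hyperplane spanned by a join contains all the parts but one, and meets the affine hull of the remaining part in a hyperplane spanned by that part. Hence a join has a $k$-splitting hyperplane if and only if one of its parts has one in its own affine hull. Joining collinear sets of size $2k$, and one planar set when $d$ is even, gives
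\begin{equation}\label{e:lower}
f_d(k) \geq (d+1)k \quad (d \mbox{ odd}), \qquad\quad
f_d(k) \geq (d-2)k+f_2(k) \quad (d \mbox{ even}).
\end{equation}

The planar bound $3k$ extends to $f_d(k) \leq (d+1)k$ (see \cite{Ku93}), and this settles the problem for odd $d$. For even $d \geq 4$ it leaves a gap of about $k$. To the best of our knowledge, even the leading coefficient of $f_4(k)$ was not known. We close this gap, and show that for large $k$ the construction above is optimal.

\begin{theorem}\label{t:main}
For every even $d \geq 4$ there is $k_0(d)$ such that for all $k \geq k_0(d)$,
$$f_d(k)=(d-2)k+f_2(k).$$
Consequently, $dk+1 \leq f_d(k) \leq dk+O(\log\log k)$.
\end{theorem}

In fact, in all dimensions, every set that comes close to the maximum is a join of this form.

\begin{theorem}\label{t:stability}
Let $d \geq 3$ and let $k$ be sufficiently large in terms of $d$. Suppose that a $d$-dimensional set $P$ has no $k$-splitting hyperplane and that $|P| \geq (2\lceil d/2\rceil-\frac{1}{20})k$. If $d$ is odd, then $P$ is the join of $(d+1)/2$ one-dimensional sets. If $d$ is even, then $P$ is the join of $(d-2)/2$ one-dimensional sets and one two-dimensional set.
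\end{theorem}

It is tempting to project $P$ to the plane from a spanned flat and apply (\ref{e:planar}) there. However, the projection may identify many points, and (\ref{e:planar}) is false for multisets, as a triangle with heavy vertices shows. We use instead the following result. It says that, up to a lower order term, the only obstacle to $k$-splitting is that every spanned hyperplane contains too many points.

\begin{theorem}\label{t:halving}
Let $d \geq 2$, put $c=\frac{1}{3d^2}$, and let $P$ be a $d$-dimensional set of $n \geq n_0(d)$ points in $\R^d$. If some spanned hyperplane misses $m$ points of $P$, then some spanned hyperplane has at least $\frac{m}{2}-3n^{1-c}$ points of $P$ strictly on each side.
\end{theorem}

Another form of Kupitz's question concerns the \emph{imbalance} of a hyperplane, that is, the absolute difference between the numbers of points on its two open sides. By (\ref{e:planar}), any $n$ noncollinear points in the plane span a line of imbalance $O(\log\log n)$. Conlon and Lim \cite{CL} showed that this order of magnitude is correct for pseudolines. Applying Theorem \ref{t:halving} with the largest possible $m$ gives a sublinear bound in every dimension, since the hyperplane it provides misses at most $m$ points.

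\begin{corollary}\label{c:imbalance}
For $d \geq 2$, every $d$-dimensional set of $n \geq n_0(d)$ points in $\R^d$ spans a hyperplane of imbalance at most $6n^{1-1/(3d^2)}$.
\end{corollary}

Theorem \ref{t:halving} is proved in Section 2, by applying the ham sandwich theorem to a random sample from a suitable coloring of $P$. In Section 3 we combine it with a theorem of Hansen and deduce Theorems \ref{t:main} and \ref{t:stability}. Section 4 lists some questions that remain open.

\section{Balanced hyperplanes in $\mathbb{R}^d$}

From now on we identify a point $p \in \R^d$ with the vector $(p,1) \in \R^{d+1}$, and an affine subspace with its linear span. The \emph{rank} of a set of points is the dimension of its linear span, which exceeds its affine dimension by one.

For a real $t \geq 1$, call a nonempty finite set of points $Q$ \emph{$t$-spread} if every linear subspace either contains $Q$ or contains at most $|Q|/t$ of its points. Note that a single point is $t$-spread. Non-degeneracy conditions of this kind go back to Beck \cite{Be}; see also \cite{ET,Lu}. We need two simple lemmas about them.

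\begin{lemma}\label{l:pieces}
Every finite set of points in $\R^d$ can be partitioned into a set of at most $t^d$ points and a family of $t$-spread sets, each of rank at least $2$.
\end{lemma}

\noindent {\bf Proof.}
As long as the set $X$ of remaining points has more than $t^d$ elements, remove from it a nonempty subset $Q$ that maximizes the ratio $|Q|/t^{\rk Q-1}$. The ratio exceeds $1$ for $X$ and equals $1$ for a single point, so $\rk Q \geq 2$. If a subspace $V$ does not contain $Q$, then $Q \cap V$ is empty or has smaller rank than $Q$. By maximality, $|Q \cap V| \leq |Q|/t$.
\hfill $\Box$

\medskip

The second lemma is a variant of the Schwartz--Zippel lemma.

\begin{lemma}\label{l:generic}
Let $Q_0,\ldots,Q_d$ be $t$-spread sets, not necessarily distinct. Suppose that there is a basis $y_0,\ldots,y_d$ of $\R^{d+1}$ with $y_i \in \spn Q_i$ for all $i$. If the points $x_i \in Q_i$ are chosen uniformly and independently, then $x_0,\ldots,x_d$ are linearly dependent with probability at most $(d+1)/t$.
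\end{lemma}

\noindent {\bf Proof.}
Replace the vectors $y_i$ by the points $x_i$ one at a time. Suppose that $x_0,\ldots,x_{i-1},y_i,\ldots,y_d$ is a basis. The span of its members other than $y_i$ does not contain $y_i$, and therefore does not contain $Q_i$. Thus $x_i$ lies in this span with conditional probability at most $1/t$, and otherwise the replacement yields a basis again.
\hfill $\Box$

\medskip

We also use the ham sandwich theorem in the following form: for any $d$ finite multisets in $\R^d$ there is a hyperplane such that each of its two closed sides contains at least half of each multiset. See \cite[Section 3.1]{Ma}; the proof there, which replaces points by small balls, allows repeated points.

\medskip

\noindent {\bf Proof of Theorem \ref{t:halving}.}
Put $\eps=n^{-c}$, let $w$ be the smallest odd integer that is at least $d\eps^{-2}\ln n$, and let
$$t=\frac{2(d+1)w^d}{\eps}.$$
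Then $t^d=O_d\big(\eps^{-(2d^2+d)}(\ln n)^{d^2}\big)$. Since $2d^2+d+1<3d^2$ for $d \geq 2$, we have $t^d \leq \eps n$ when $n$ is large.

Let $Z$ be a hyperplane that misses $m$ points of $P$ and is spanned by $p_1,\ldots,p_d \in P$. Apply Lemma \ref{l:pieces} to $P$, and discard the exceptional set as well as all the $t$-spread sets that are contained in $Z$. Call the remaining sets \emph{pieces}, and denote their union by $P'$. Every discarded point outside $Z$ belongs to the exceptional set, so
$$|P'| \geq m-\eps n.$$
If $P'$ is empty, then $m \leq \eps n$ and there is nothing to prove. We therefore assume that it is not.

We color the pieces by means of the flag $Z_j=\spn(p_1,\ldots,p_j)$, $0 \leq j \leq d$. Every piece $Q$ has rank at least $2$, so we can choose a nonzero vector
$$y(Q) \in Z \cap \spn Q.$$
This vector need not represent a point of $P$, and it may represent a point at infinity. Give $Q$ the color $j \in \{1,\ldots,d\}$ for which $y(Q) \in Z_j \setminus Z_{j-1}$. (Coloring by a flag is a standard way to avoid rainbow circuits in a matroid, see \cite{BS}.)

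If the color $j$ is used, let $D_j$ be the union of the pieces of that color. If it is not used, let $D_j=\{p_j\}$ and put $y(D_j)=p_j$. The sets $D_j$ of the used colors partition $P'$.

Call a tuple $(x_1,\ldots,x_d) \in D_1 \times \cdots \times D_d$ \emph{good} if it spans a hyperplane and this hyperplane contains at most $\eps|P'|$ points of $P'$. Otherwise call it \emph{bad}.

\begin{claim}\label{cl:bad}
A uniformly random tuple in $D_1 \times \cdots \times D_d$ is bad with probability at most $\frac{d+1}{\eps t}=\frac{1}{2w^d}$.
\end{claim}

\noindent {\bf Proof.}
Choose one more point $x_0 \in P'$, uniformly and independently of the tuple. Let $Q_j$ be the piece that contains $x_j$, except that $Q_j=D_j$ when $j$ is an unused color. Condition on $Q_0,\ldots,Q_d$. The points $x_j$ are then independent, and each is uniform in the $t$-spread set $Q_j$.

By the definition of the coloring, $y(Q_1),\ldots,y(Q_d)$ is a basis of $Z$. The piece $Q_0$ has a point outside $Z$, which extends this to a basis of $\R^{d+1}$. By Lemma \ref{l:generic}, the points $x_0,\ldots,x_d$ are linearly dependent with probability at most $(d+1)/t$. Averaging over $Q_0,\ldots,Q_d$, the same holds without the conditioning.

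On the other hand, for any fixed bad tuple $(x_1,\ldots,x_d)$, the points $x_0,\ldots,x_d$ are linearly dependent with probability at least $\eps$. The claim follows.
\hfill $\Box$

\medskip

For each $j$ form a multiset $S_j$ by drawing $w$ uniformly random points of $D_j$, all draws being independent. We show that with positive probability both of the following hold.

\begin{enumerate}
\item Every tuple in $S_1 \times \cdots \times S_d$ is good.
\item For every $j$, if a closed half-space bounded by a spanned hyperplane contains at least half of $S_j$, then it contains at least $(\frac12-\eps)|D_j|$ points of $D_j$.
\end{enumerate}

By Claim \ref{cl:bad}, the first property fails with probability at most $\frac12$. For the second, fix $j$ and a half-space that contains fewer than $(\frac12-\eps)|D_j|$ points of $D_j$. By Hoeffding's inequality, it contains at least half of $S_j$ with probability at most $e^{-2\eps^2w} \leq n^{-2d}$. There are at most $n^d$ spanned hyperplanes, so the second property fails with probability at most $2dn^{-d}<\frac12$.

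Fix multisets with both properties, and let $H$ be a ham sandwich hyperplane for $S_1,\ldots,S_d$. Since $w$ is odd, $H$ contains a point of every $S_j$. These $d$ points form a good tuple. Hence $H$ is spanned by $P$, and it contains at most $\eps|P'|$ points of $P'$.

Summing the second property over the used colors, we see that each closed side of $H$ contains at least $(\frac12-\eps)|P'|$ points of $P'$. Each open side therefore contains at least
$$\frac{|P'|}{2}-2\eps|P'| \geq \frac{m-\eps n}{2}-2\eps n \geq \frac m2-3n^{1-c}$$
points, as required.
\hfill $\Box$

\section{Sets with no splitting hyperplane}

By Theorem \ref{t:halving}, if $P$ has no $k$-splitting hyperplane, then no spanned hyperplane misses much more than $2k$ points. In this section we describe the large sets with the latter property.

Let $P$ be a finite set of points of rank $r$. A \emph{flat} is a linear subspace spanned by points of $P$. Flats of rank $2$, $3$ and $r-1$ are called lines, planes and hyperplanes, respectively. Let $\mu(P)$ be the largest number of points of $P$ missed by a hyperplane.

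A \emph{complement} of a flat $B$ is a flat $W$ with $B \oplus W=\spn P$. Extending a basis of $B$ shows that complements exist, and that every point of $P \setminus B$ lies in one. Therefore, if a proper nonzero flat $B$ has only one complement $W$, then $P$ is the join of $P \cap B$ and $P \cap W$.

If $K$ is a hyperplane of $B$ and $W$ is a complement of $B$, then $K+W$ is a hyperplane of $P$ that meets $B$ exactly in $K$. It follows that $\mu(A) \leq \mu(P)$ for every nonempty $A \subseteq P$. We use this without further mention. Throughout, $N$ is a positive integer.

We need Hansen's extension of the Sylvester--Gallai theorem.

\begin{theorem}[Hansen \cite{Ha}]\label{t:hansen}
Every finite set of points of rank $r \geq 3$ in a real space spans a hyperplane in which all the points of the set but one lie in a flat of rank $r-2$.
\end{theorem}

We iterate it in the manner of Bonnice and Edelstein \cite{BE}.

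\begin{corollary}\label{c:peel}
Suppose that $P$ has rank $2s+e$, where $e \in \{0,1\}$, and that $\mu(P)<N$. Then $|P| \leq sN+e$. Moreover, if $s \geq 1$, then some flat of rank $2+e$ misses at most $(s-1)N$ points of $P$.
\end{corollary}

\noindent {\bf Proof.}
The statement is clear in ranks $1$ and $2$. In higher rank, the hyperplane of Theorem \ref{t:hansen} misses at most $N-1$ points. The flat $G$ of rank $2(s-1)+e$ given by that theorem thus misses at most $N$ points. Apply induction to $P \cap G$.
\hfill $\Box$

\medskip

In particular, if $s \geq 2$ and $\mu(P)<N$, then
\begin{equation}\label{e:small}
|A| \leq (s-2)N+1 \quad \mbox{for every $A \subseteq P$ of rank at most $2s-3$.}
\end{equation}

\begin{lemma}\label{l:complement}
Suppose that $\mu(P)<N$, and let $B$ be a flat. Let $K_1,\ldots,K_h$ be hyperplanes of $B$ whose intersection is $\{0\}$, each of which misses at least $N-1-\Delta$ points of $P \cap B$. Then every complement of $B$ misses at most $h\Delta$ points of $P \setminus B$. In particular, if $L$ is a line with at least $N-\Delta$ points, then every complement of $L$ misses at most $2\Delta$ points of $P \setminus L$.
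\end{lemma}

\noindent {\bf Proof.}
Let $W$ be a complement of $B$. The hyperplane $K_i+W$ misses at most $N-1$ points altogether, and hence at most $\Delta$ points outside $B$. The intersection of these $h$ hyperplanes is $W$. For the last assertion, take $K_1$ and $K_2$ to be two points of $L$.
\hfill $\Box$

\medskip

We now show that a set that nearly attains the bound of Corollary \ref{c:peel} is a join. We begin with even rank.

\begin{lemma}\label{l:even}
Suppose that $P$ has rank $2s$, that $\mu(P)<N$, and that $|P| \geq sN-\Delta$, where $5\Delta+1<N$. Then $P$ is the join of $s$ sets of rank $2$, each with at least $N-\Delta$ points.
\end{lemma}

\noindent {\bf Proof.}
We use induction on $s$, the case $s=1$ being trivial. Let $s \geq 2$. By Corollary \ref{c:peel} there is a line $L$ with at least $N-\Delta$ and at most $N$ points. Suppose that $L$ has two distinct complements $W$ and $W'$. Then $P \cap W \cap W'$ has rank at most $2s-3$, while Lemma \ref{l:complement} gives
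$$|P \cap W \cap W'| \geq |P|-N-4\Delta \geq (s-1)N-5\Delta>(s-2)N+1.$$
This contradicts (\ref{e:small}). Hence $L$ has a unique complement $W$, and $P$ is the join of $P \cap L$ and $P \cap W$. Since $|P \cap W| \geq (s-1)N-\Delta$, the induction hypothesis applies to $P \cap W$.
\hfill $\Box$

\begin{lemma}\label{l:odd}
Let $N \geq 900$ and $\Delta=N/30$. Suppose that $P$ has rank $2s+1 \geq 3$, that $\mu(P)<N$, and that $|P| \geq sN-\Delta$. Then $P$ is the join of $s-1$ sets of rank $2$ and one set of rank $3$.
\end{lemma}

\noindent {\bf Proof.}
Again we use induction on $s$, and we may assume that $s \geq 2$. By Corollary \ref{c:peel} there is a plane $B$ with at least $N-\Delta$ and at most $N+1$ points. Let $L$ be a line of $B$ that contains the largest number of points, and denote this number by $q$.

\medskip

\noindent {\bf Case 1.} \emph{There are two points $u,v \in P \cap B$ outside $L$.}

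We first find three lines in $B$ whose intersection is $\{0\}$, each with at most $\sqrt N+1$ points. If $q \leq \sqrt N+1$, the sides of any triangle will do. Otherwise, consider the $q$ lines that join $u$ to the points of $L$. The plane $B$ has at most $N$ points besides $u$, so two of these lines contain at most $N/(q-1)<\sqrt N$ such points each. Similarly, at least $q-1$ of the lines that join $v$ to the points of $L$ avoid $u$, and one of them contains fewer than $\sqrt N$ points besides $v$. These are the three required lines.

As $\sqrt N \leq \Delta$, each of them misses at least $N-1-2\Delta$ points of $P \cap B$. By Lemma \ref{l:complement}, every complement of $B$ misses at most $6\Delta$ points of $P \setminus B$. If $W$ and $W'$ were distinct complements, then $P \cap W \cap W'$ would have rank at most $2s-3$ and size at least
$$|P|-(N+1)-12\Delta \geq (s-1)N-13\Delta-1>(s-2)N+1,$$
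contrary to (\ref{e:small}). So $B$ has a unique complement $W$, and $P$ is the join of $P \cap B$ and $P \cap W$. The second set has rank $2s-2$ and at least $(s-1)N-(\Delta+1)$ points. Lemma \ref{l:even} completes the proof in this case.

\medskip

\noindent {\bf Case 2.} \emph{All the points of $P \cap B$ but one lie on $L$.}

Now $N-\Delta-1 \leq q \leq N$. If $L$ has a unique complement $W$, then $P$ is the join of $P \cap L$ and $P \cap W$, and the induction hypothesis applies to $P \cap W$.

Suppose then that $L$ has two distinct complements $W$ and $W'$. The points of $P$ in $L \cup (W \cap W')$ form a set of rank at most $2+(2s-2)=2s$, so they lie in a hyperplane $Z$. By Lemma \ref{l:complement}, $Z$ misses at most $4(\Delta+1)$ points, and hence $|P \cap Z| \geq sN-(5\Delta+4)$. Since $5(5\Delta+4)+1<N$, Lemma \ref{l:even} shows that
$$Z=L_1 \oplus \cdots \oplus L_s,$$
where the lines $L_i$ cover $P \cap Z$ and each contains at least $N-5\Delta-4$ points.

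Let $X=P \setminus Z$. Rescale the vectors of $X$ so that they all lie in a single coset of $Z$; this does not change any flat. We claim that the difference $y=x'-x$ of any two vectors of $X$ lies in one of the subspaces $L_i$.

Write $y=y_1+\cdots+y_s$ with $y_i \in L_i$, and suppose that two of the components, say $y_1$ and $y_2$, are nonzero. For $i=1,2$ choose a point $a_i \in P \cap L_i$ that is not proportional to $y_i$. The flat $H$ spanned by $x,x',a_1,a_2$ and $L_3,\ldots,L_s$ has rank $2s$, and
$$H \cap Z=\spn(y_1+y_2,\,a_1,\,a_2) \oplus L_3 \oplus \cdots \oplus L_s.$$
Thus $a_1$ and $a_2$ are the only points of $L_1 \cup L_2$ on the hyperplane $H$. It follows that $H$ misses at least $2(N-5\Delta-5) \geq N$ points, a contradiction. This proves the claim.

Fix $x \in X$. If two nonzero differences $x'-x$ and $x''-x$ belonged to different subspaces $L_i$, then $x'-x''$ would violate the claim. Hence $X \subseteq x+L_i$ for a single index $i$. The set $X \cup (P \cap L_i)$ then has rank $3$, and $P$ is the join of this set and the sets $P \cap L_j$ with $j \neq i$.
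\hfill $\Box$

\medskip

\noindent {\bf Proof of Theorem \ref{t:stability}.}
Put $s=\lceil d/2 \rceil$, $n=|P|$ and $N=\mu(P)+1$. The rank of $P$ is $2s$ if $d$ is odd and $2s+1$ if $d$ is even. By Corollary \ref{c:peel} we have $k \leq n \leq sN+1$, so both $n$ and $N$ tend to infinity with $k$. Since $P$ has no $k$-splitting hyperplane, Theorem \ref{t:halving} gives
$$k>\frac{N-1}{2}-3n^{1-c} \geq \frac{N-1}{2}-3(sN+1)^{1-c}=\Big(\frac12-o(1)\Big)N.$$
For large $k$ we therefore have $N \geq 900$ and
$$n \geq \Big(s-\frac{1}{40}\Big)2k \geq sN-\frac{N}{30}.$$
The theorem now follows from Lemma \ref{l:even}, with $\Delta=N/30$, when $d$ is odd, and from Lemma \ref{l:odd} when $d$ is even.
\hfill $\Box$

\medskip

\noindent {\bf Proof of Theorem \ref{t:main}.}
The lower bound is (\ref{e:lower}). For the upper bound, let $P$ be a $d$-dimensional set with no $k$-splitting hyperplane. Since $f_2(k)>2k$, we may assume that $|P| \geq dk$. By Theorem \ref{t:stability}, $P$ is the join of $(d-2)/2$ one-dimensional sets and one two-dimensional set. None of the parts has a $k$-splitting hyperplane in its own affine hull, and so
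$$|P| \leq \frac{d-2}{2}\,f_1(k)+f_2(k)=(d-2)k+f_2(k).$$
The last assertion of the theorem follows from $f_2(k) \geq 2k+1$ and (\ref{e:planar}).
\hfill $\Box$

\section{Concluding remarks and open problems}

\begin{itemize}
\item
For large $k$, Theorem \ref{t:stability} identifies all the extremal sets. When $d$ is odd they are the joins of $(d+1)/2$ collinear sets of size $2k$. When $d$ is even they are the joins of $(d-2)/2$ such sets with an extremal planar set. In particular, for any fixed even $d$, the difference $f_d(k)-dk$ is bounded if and only if $f_2(k)-2k$ is bounded. Our argument says nothing new about $f_2(k)$ itself.

\item
The proof requires $k$ to be large in terms of $d$, and this is needed only in order to apply Theorem \ref{t:halving} and to ensure that $N \geq 900$. We do not know whether the identity $f_d(k)=(d-2)k+f_2(k)$ holds for all even $d$ and all $k$.

\item
The error term in Theorem \ref{t:halving} is probably far from the truth. It would be interesting to decide whether, for every fixed $d$, the bound in Corollary \ref{c:imbalance} can be replaced by a power of $\log n$, or even by $O(\log\log n)$ as in the plane.
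\end{itemize}

\end{document}
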